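\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\begin{document}

\centerline{\LARGE\bf A short proof of the DNA inequality}
\bigskip

{\small
We give a short proof of Tabachnikov's DNA inequality and of its equality
case: a closed plane curve lying inside a closed convex curve $\Gamma_1$ has
greater mean absolute curvature than $\Gamma_1$, unless it is a multiple
circuit of $\Gamma_1$. The proof uses one estimate for the chords of
$\Gamma_1$ and the maximum principle.}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{1. Statement of the theorem. Plan of the proof}

Identify the plane with $\mathbb C$, and let $\rho(u,v)\in[0,\pi]$ denote the
angle between nonzero vectors $u$ and $v$. Let $\Gamma(t)$ be a closed curve
of length $L(\Gamma)$, parametrized by arc length. As in [3], we write
$\Gamma\in BV^1$ if $\Gamma'$ exists and is continuous outside a countable
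set, has one-sided limits everywhere, and the {\it full rotation}
$$V(\Gamma)=\sup\sum_{j=1}^n\rho\bigl(\Gamma'(t_j),\Gamma'(t_{j+1})\bigr),
\qquad t_{n+1}=t_1,$$
is finite. The supremum is over all cyclically ordered finite sets of points
where $\Gamma'$ is defined. For a closed polygonal line $V$ is the sum of the
exterior angles, and for a closed convex curve $V=2\pi$. The ratio
$T(\Gamma)=V(\Gamma)/L(\Gamma)$ is the {\it mean absolute curvature}.
\medskip

{\bf Theorem.} Let a closed curve $\Gamma\in BV^1$ lie in the compact convex
set $K$ bounded by a closed convex curve $\Gamma_1$. Then:

1. $T(\Gamma)\ge T(\Gamma_1)$.

2. Equality holds only if $\Gamma$ is a multiple circuit of $\Gamma_1$.
\medskip

This was conjectured by Tabachnikov; see [1] for the history and for the
classical case of a disc. Claim 1 is due to Lagarias and Richardson [2].
Nazarov and Petrov [3] simplified its proof and established Claim 2. (They
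also treat curves in a hemisphere, which are not considered here.) Both proofs
modify a hypothetical counterexample step by step, with an analysis of the
configurations that can arise.

We keep the two initial reductions of [2] and [3], to polygonal lines and then
to vertices on $\Gamma_1$. For the second we use an extremal polygonal line,
as Larson does in [4, \S4], but we exclude its interior vertices by the
maximum principle. The modifications of the curve are replaced by a single
inequality for chords (Lemma 2), which is summed over the edges. It involves a
vector field on $\Gamma_1$ that plays the part of the radius vector in the
well-known proof for a disc by integration by parts. Claim 2 comes from
running the same argument with a slightly weighted length. No result of the
cited papers is used.
\medskip

Rescale so that $L(\Gamma_1)=2\pi$. Then all distances in $K$ are at most
$\pi$, and Claim 1 reads
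$$L(\Gamma)\le V(\Gamma).$$
If $K$ degenerates to a segment, then $\Gamma$ consists of straight runs of
length at most $\pi$, each followed by a turn through $\pi$, and both claims
are clear. So we assume that $K$ has interior points.

For a continuous function $w$ put $L_w(\Gamma)=\int_\Gamma w\,ds$, and let
$\ell_w(A,B)$ be the same integral over the segment $AB$. For Claim 1 the
reader may take $w\equiv1$ throughout.

\section*{2. Approximation by polygonal lines}

The following fact is standard (cf.\ [5] and [3, \S2]); we include a proof.
\medskip

{\bf Lemma 1.} Let $\Gamma\in BV^1$, and fix a parameter value $t_0$. There
are partitions containing $t_0$, with mesh tending to zero, such that the
corresponding inscribed polygonal lines $\Pi_k$ have no edges of zero length,
$V(\Pi_k)\le V(\Gamma)$, and $L_w(\Pi_k)\to L_w(\Gamma)$ for every
continuous $w$.
\medskip

{\bf Proof.} Since $\Gamma'$ has one-sided limits, compactness gives a
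partition such that on each of its open intervals the values of $\Gamma'$ lie
in an open half-circle. Refinements keep this property. Take any refinements
that contain $t_0$ and have mesh tending to zero.

Let $I_j$ be an interval of such a partition. The edge $e_j=\int_{I_j}\Gamma'$
is nonzero, and its direction lies in the same half-circle. The component of
$\Gamma'$ orthogonal to $e_j$ has zero integral over $I_j$. Hence $e_j$ points
between two values $u_j$, $v_j$ of $\Gamma'$, taken on $I_j$ in this order:
$$\rho(u_j,e_j)+\rho(e_j,v_j)=\rho(u_j,v_j).$$
Summing the inequalities
$\rho(e_j,e_{j+1})\le\rho(e_j,v_j)+\rho(v_j,u_{j+1})+\rho(u_{j+1},e_{j+1})$,
we get
$$V(\Pi_k)\le\sum_j\bigl(\rho(u_j,v_j)+\rho(v_j,u_{j+1})\bigr)\le V(\Gamma).$$

Finally, parametrize $\Pi_k$ linearly on each $I_j$. Then $\Pi_k\to\Gamma$
uniformly, $|\Pi_k'|\le1$, and $\Pi_k'\to\Gamma'$ almost everywhere. So
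$L_w(\Pi_k)\to L_w(\Gamma)$ by dominated convergence.\hfill$\square$

\section*{3. Chords of a convex curve}

Let $\gamma(s)$, $s\in\mathbb R$, be the counterclockwise arc length
parametrization of $\Gamma_1$. Its right derivative is $e^{i\psi(s)}$, where
$\psi$ is nondecreasing and $\psi(s)-s$ is $2\pi$-periodic. A rotation of the
plane adds a constant to $\psi$, so we may assume that
$$\int_0^{2\pi}(\psi(s)-s)\,ds=0.\eqno(1)$$
Define a continuous unit vector field $N$ on $\Gamma_1$ by
$$N(\gamma(s))=ie^{is}.$$
It turns at a constant rate, and for a circle it is the inner normal. For
distinct points $A,B\in\Gamma_1$ put $\alpha(A,B)=\rho(N(A),B-A)$.
\medskip

{\bf Lemma 2.} a) For distinct $A,B\in\Gamma_1$ we have
$$|AB|\le\pi-\alpha(A,B)-\alpha(B,A).\eqno(2)$$
The inequality is strict if the chord $AB$ contains an interior point of $K$.

b) The vector $N(A)$ is not parallel to either one-sided tangent of $\Gamma_1$
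at $A$.
\medskip

{\bf Proof.} We need the elementary inequality
$$|x-\sin x|\le\frac\pi2\,(1-\cos x),\qquad |x|\le\pi,\eqno(3)$$
which is strict unless $\sin x=0$. By symmetry it suffices to check it on
$[0,\pi]$. There the function $\frac\pi2(1-\cos x)-(x-\sin x)$ vanishes at
both ends, and its derivative $\sin x\cdot(\frac\pi2-\tan\frac x2)$ changes
sign once, from plus to minus.

a) Let $A=\gamma(a)$ and $B=\gamma(b)$ with $a<b<a+2\pi$, and write
$B-A=de^{i\theta}$, $d=|AB|$. By convexity, the tangent at $A$ turns into the
chord, and the chord into the tangent at $B$, through counterclockwise angles
in $[0,\pi]$ whose sum is $\psi(b)-\psi(a)$. Thus $\theta$ can be chosen so
that
$$\theta-\pi\le\psi(a)\le\theta\le\psi(b)\le\theta+\pi.$$
On each of the two arcs, measure the direction of the tangent from the chord:
$$\varphi=\psi-\theta\ \text{ on }(a,b),\qquad
\varphi=\psi-\theta-\pi\ \text{ on }(b,a+2\pi).$$
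Then $|\varphi|\le\pi$, and the integral of $e^{i\varphi}$ over each of the two
intervals equals $d$. Together with (1), this gives, for integrals over
$(a,a+2\pi)$,
$$\int\sin\varphi=0,\qquad \int(1-\cos\varphi)=2\pi-2d,$$
$$\int\varphi=2\pi(a+\pi)-2\pi\theta-\pi(a+2\pi-b)=\pi(a+b-2\theta).$$
Since $\Gamma_1$ does not lie on a line, $\sin\varphi\ne0$ on a set of positive
measure. So integrating (3) with $x=\varphi(s)$ yields
$$|a+b-2\theta|<\pi-d.\eqno(4)$$
Also, both arcs have length at least $d$, that is,
$$|b-a-\pi|\le\pi-d,\eqno(5)$$
with strict inequality if the chord meets the interior of $K$. By the
definition of $N$ and the identity $|x|+|y|=\max(|x+y|,|x-y|)$,
\begin{align*}
\alpha(A,B)+\alpha(B,A)
&\le\Bigl|a+\frac\pi2-\theta\Bigr|+\Bigl|b-\frac\pi2-\theta\Bigr|\\
&=\max\bigl(|a+b-2\theta|,\,|b-a-\pi|\bigr).
\end{align*}
Now (4) and (5) give a).

b) The derivation of (4) remains valid for $b=a$, $d=0$ and
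$\theta=\psi(a\pm0)$, the first interval being empty. It gives
$|a-\theta|<\pi/2$, so $ie^{ia}$ is not parallel to $e^{i\theta}$.
\hfill$\square$

\section*{4. Polygonal lines. Proof of Claim 1}

Call a smooth function $w\ge1$ on the plane {\it admissible} if it has the
following two properties:

$1^\circ$. $\ell_w(A,B)\le\pi-\alpha(A,B)-\alpha(B,A)$ for all distinct
$A,B\in\Gamma_1$.

$2^\circ$. For each $A\in K$, the function $z\mapsto\ell_w(A,z)$ has positive
Laplacian on $K\setminus\{A\}$.

The function $w\equiv1$ is admissible, by Lemma 2 and because
$\Delta|z-A|=1/|z-A|$.
\medskip

{\bf Lemma 3.} Let $w$ be admissible, and let $\Pi=A_1\dots A_nA_1$ be a
polygonal line with vertices on $\Gamma_1$ and no edges of zero length. Then
$V(\Pi)-L_w(\Pi)\ge\sum_j\delta_j$, where
$$\delta_j=\alpha(A_j,A_{j-1})+\alpha(A_j,A_{j+1})
-\angle A_{j-1}A_jA_{j+1}\ \ge\ 0.$$

{\bf Proof.} Sum $1^\circ$ over the edges and subtract the result from
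$V(\Pi)=\sum_j(\pi-\angle A_{j-1}A_jA_{j+1})$. The bound $\delta_j\ge0$ is the
triangle inequality for $\rho$.\hfill$\square$
\medskip

{\bf Lemma 4.} If $w$ is admissible, then $L_w(\Pi)\le V(\Pi)$ for every
closed polygonal line $\Pi$ in $K$.
\medskip

{\bf Proof.} Regard each point of $K^n$ as a closed polygonal line. Edges of
zero length are ignored in computing $V$, and $V=0$ if all vertices coincide.
The function $V$ is lower semicontinuous on $K^n$: the directions of nonzero
edges vary continuously, and inserting further directions cannot decrease $V$.
Hence $F=L_w-V$ attains its maximum on $K^n$.

Suppose the lemma is false. Take the least $n$ for which this maximum is
positive, and a maximizer $A_1\dots A_n$. It has no zero edges and no zero
exterior angles, since otherwise a vertex could be deleted without changing
$F$. By Lemma 3, some vertex $A_j$ is interior to $K$. Replace it by a nearby
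point $z$, keeping the other vertices fixed.

The argument of each edge is locally a harmonic function of $z$: it is either
constant, or $\arg(z-A_{j-1})$, or $\arg(A_{j+1}-z)$. At $z=A_j$ each exterior
angle lies in $(0,\pi]$ and equals the difference $h(z)$ of suitable branches
of the arguments of its two edges, taken in a suitable order. For nearby $z$ we
still have $h(z)>0$. The exterior angle is the distance from $h(z)$ to
$2\pi\mathbb Z$, so it is at most $h(z)$. Summing over the vertices, we obtain a
harmonic function $H\ge V$ near $A_j$, with equality at $A_j$.

Thus $L_w-H\le F$, with equality at $A_j$, and so $L_w-H$ has a local maximum
at $A_j$. This is impossible, because its Laplacian is positive by $2^\circ$.
\hfill$\square$
\medskip

By Lemmas 1 and 4, every closed curve $\Gamma\in BV^1$ in $K$ satisfies
$$L_w(\Gamma)\le V(\Gamma)\qquad\text{for all admissible }w.\eqno(6)$$
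Taking $w\equiv1$ proves Claim 1.

\section*{5. The equality case}

{\bf Lemma 5.} For each interior point $O$ of $K$ there is an admissible $w$
with $w(O)>1$.
\medskip

{\bf Proof.} Take a smooth function $f$ with $0\le f\le1$ and $f(O)>0$, whose
support $S$ is a compact subset of the interior of $K$. We check that
$w=1+\varepsilon f$ is admissible for small $\varepsilon>0$.

For chords that miss $S$, property $1^\circ$ is just (2). The pairs
$(A,B)\in\Gamma_1\times\Gamma_1$ whose chord meets $S$ form a compact set, on
which $A\ne B$ and (2) is strict. On this set the two sides of (2) therefore
differ by at least some $\eta>0$. Since $\ell_w(A,B)\le|AB|+\pi\varepsilon$,
property $1^\circ$ holds when $\pi\varepsilon\le\eta$.

Next, $\ell_w(A,z)=r(1+\varepsilon m)$, where $r=|z-A|\le\pi$ and
$$m(z)=\int_0^1 f\bigl(A+t(z-A)\bigr)\,dt\ge0.$$
Both $|\nabla m|$ and $|\Delta m|$ are bounded by a constant $C$ depending
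only on $f$. Hence, for small $\varepsilon$,
$$\Delta\ell_w=\frac{1+\varepsilon m}{r}+2\varepsilon\,\nabla r\cdot\nabla m
+\varepsilon r\,\Delta m\ge\frac1\pi-(2+\pi)C\varepsilon>0,$$
which is $2^\circ$.\hfill$\square$
\medskip

{\bf Proof of Claim 2.} Let $L(\Gamma)=V(\Gamma)$. If $\Gamma$ passed through
an interior point $O$, the function of Lemma 5 would give
$L_w(\Gamma)>L(\Gamma)=V(\Gamma)$, contrary to (6). So $\Gamma$ lies on
$\Gamma_1$, and $\Gamma(t)=\gamma(\sigma(t))$ for a continuous function
$\sigma\colon\mathbb R\to\mathbb R$.

Suppose that $\sigma$ has a local extremum at $t_0$. Put $A=\Gamma(t_0)$ and
take the polygonal lines $\Pi_k$ of Lemma 1. The two neighbours of this vertex
in $\Pi_k$ approach $A$ along $\Gamma_1$ from the same side. So the directions
from $A$ to both of them tend to the same one-sided tangent direction $\tau$,
and the term $\delta_j$ at $A$ tends to $2\rho(N(A),\tau)$. Lemmas 1 and 3
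(with $w\equiv1$) and Lemma 2\,b) now give
$$V(\Gamma)-L(\Gamma)\ge\limsup_{k\to\infty}\bigl(V(\Pi_k)-L(\Pi_k)\bigr)
\ge2\rho(N(A),\tau)>0,$$
a contradiction. Thus $\sigma$ has no local extrema, so it is strictly
monotone, and $\Gamma$ is a multiple circuit of $\Gamma_1$.\hfill$\square$
\bigskip

\centerline{References}
\medskip

1. S. Tabachnikov. The tale of a geometric inequality // MASS Selecta,
Amer. Math. Soc., Providence, 2003.

2. J. C. Lagarias, T. J. Richardson. Convexity and the average curvature of
plane curves // Geom. Dedicata, 67 (1997), 1--30.

3. A. I. Nazarov, F. V. Petrov. On Tabachnikov's conjecture //
St. Petersburg Math. J., 19 (2008), 125--135; arXiv:math/0507379.

4. E. Larson. The DNA inequality in non-convex regions // arXiv:0801.1929.

5. J. W. Milnor. On the total curvature of knots // Ann. of Math., 52 (1950),
248--257.

\end{document}
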